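# Asymptotically exact density profiles of trapped boson-fermion mixtures at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the three-fluid model of a trapped boson-fermion mixture from the many-body Hamiltonian with repulsive short-range forces. For a large dilute cloud the model gives the fermion density with an error smaller than the distortion caused by the interactions. This holds above, below and across the condensation temperature, at any fixed ratio of masses and of scattering lengths. The threshold at which the fermions move from the trap centre into a shell is shown to be asymptotically exact, also for hard spheres.

---

Degenerate mixtures of bosonic and fermionic atoms have been available since the experiments on lithium isotopes [1]. Both the capture of fermions by a condensate [2] and their expulsion from it [3] have been observed. Such measurements are usually interpreted by letting each species move in the mean field of the other.

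At finite temperature this description is the three-fluid model of Amoruso, Minguzzi, Stringari, Tosi and Vichi [4], which extends the ground-state equations of Mølmer [5]. In its simplified form a single parameter $\lambda$ decides whether the fermion density peaks at the centre of the trap or on the surface of the condensate. The model has since been applied to demixing [6] and refined in the Popov approximation [7], and perturbative corrections are known at zero temperature [8]. None of these treatments bounds its error. Rigorous work on mixtures has addressed scaling limits of mean-field type [9] and a single impurity in the Gross-Pitaevskii regime [10]. The closest theorems at finite temperature concern a single statistics: the free energies of dilute Fermi [11] and Bose [12, 13] gases, and the trapped Bose gas in the Gross-Pitaevskii limit [14].

Here we prove that the profiles of Ref. [4] are those of the true Gibbs state in the dilute limit. A first-order expansion of the free energy would not suffice. If $a$ is the gas parameter, an error $o(a)$ in the free energy gives by convexity an error $o(\sqrt a)$ in the density, whereas the thermal cloud distorts the fermions only at order $a$. We therefore estimate the occupation numbers directly, by applying an energy-entropy balance inequality [15] to fermion operators dressed with a correlation factor of the Jastrow-Dyson type [16]. The control of correlations through relative entropy follows Ref. [11], and the division into Neumann cells follows Ref. [17].

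We set $\hbar=k_BT=1$ and keep the masses fixed. The Hamiltonian for bosons at $x_i$ and spin-polarized fermions at $y_j$ is
$$
H=H_b-\sum_j\frac{\Delta_{y_j}}{2m_f}+\sum_{i,j}w_a(x_i-y_j),\qquad H_b=-\sum_i\frac{\Delta_{x_i}}{2m_b}+\sum_{i<i'}v_a(x_i-x_{i'}),\tag{1}
$$
with $v_a(x)=a^{-2}v(x/a)$ and $w_a(x)=a^{-2}w(x/a)$. The fixed potentials $v,w\ge0$ are radial, non-zero, of finite range, and bounded outside a possible hard core. We assume that $v$ exceeds a positive constant near the origin. The scattering lengths $a_b$ and $a_f$ are proportional to $a$, so that $a\to0$ makes them small compared with the thermal wavelength. The couplings are $g=4\pi a_b/m_b$ and $f=2\pi a_f/m_r$, where $m_r$ is the reduced mass.

Let $p_B,n_B$ and $p_F,n_F$ be the pressures and densities of the ideal Bose and Fermi gases as functions of chemical potential. We write $n_0=n_B(0)$ and $F_0(n)=\sup_{\alpha\le0}[\alpha n-p_B(\alpha)]$. In terms of the local chemical potentials $\alpha=\mu_b-m_b\omega_b^2r^2/2$ and $\nu=\mu_f-m_f\omega_f^2r^2/2$, the model of Ref. [4] for the condensate, the non-condensate and the fermions reads
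$$
n_c=[\alpha-2gn_{nc}-fn_f]_+/g,\tag{2}
$$
$$
n_{nc}=n_B(\alpha-2gn_c-2gn_{nc}-fn_f),\tag{3}
$$
$$
n_f=n_F(\nu-fn_c-fn_{nc}).\tag{4}
$$
By eqn (2) the argument in eqn (3) is never positive. Solutions exist by Brouwer's theorem, and we shall not need uniqueness.

Our first result concerns the grand canonical Gibbs state of $H$ in a periodic cube of volume $V$, at constant chemical potentials $\alpha,\nu$. Let $n$ be the mean boson density, $\gamma_k$ the fermion occupation numbers and $P(\alpha,\nu)$ the pressure. Put $F(n,\nu)=\sup_\alpha[\alpha n-P(\alpha,\nu)]$, and let $P_b,F_b$ be the corresponding quantities for the interacting bosons alone. Throughout, $M>0$ is an arbitrary fixed number.

**(A)** *For small $a$, for $V$ larger than some $V_0(a)$, and whenever $\nu\le M$ and $n\le M/a$,*
$$
\frac1V\sum_k\left|\gamma_k-\frac1{e^{k^2/2m_f+fn-\nu}+1}\right|\le Ca^{1+1/60}(1+n),\tag{5}
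$$
$$
|F(n,\nu)-F_b(n)+p_F(\nu-fn)|\le Ca^{1+1/60}(1+n).\tag{6}
$$

The constant depends only on $M$, the masses, $v$ and $w$. The range of $n$ extends from the normal gas, through the critical region, to condensates whose mean field is comparable with $k_BT$.

For the confined mixture we add to $H$ traps of frequencies $\varepsilon\omega_b$ and $\varepsilon\omega_f$. We let $\varepsilon\to0$ at fixed $a,\mu_b,\mu_f$, which is the usual thermodynamic limit in a trap. Let $\rho_b(r),\rho_f(r)$ be any weak limit point of the exact densities at position $r/\varepsilon$.

**(B)** *Let $v$ be bounded. As $a\to0$, every solution of eqns (2)-(4) satisfies*
$$
\frac{|\rho_b-n_c-n_{nc}|}{1+n_c}\to0,\qquad\frac{|\rho_f-n_f|}{a(1+n_c)}\to0,\tag{7}
$$
*uniformly in $\mu_b,\mu_f\le M$ and in almost every $r$.*

Wherever $\alpha$ and $\nu$ stay bounded, $n_f$ differs from the ideal profile by an amount of order $a(1+n_c)$. Hence eqn (7) resolves the distortion in both the condensate and the thermal cloud. In the layer $\alpha=O(a)$ it also resolves the exchange term and the fermionic term of eqn (2), each of which changes $n_c$ at order one.

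The simplified model of Ref. [4] involves $R=(2\mu_b/m_b\omega_b^2)^{1/2}$, $x=r/R$ and $\lambda=fm_b\omega_b^2/(gm_f\omega_f^2)$.

**(C)** *Let $\sqrt a\ll\mu_b\le M$ and $|\mu_f|\le M$, with hard cores allowed in both potentials. Then, uniformly in almost every $r$,*
$$
\rho_f=n_F\left(\mu_f-\mu_b\frac{m_f\omega_f^2}{m_b\omega_b^2}\left[x^2+\lambda(1-x^2)_+\right]\right)+o(\mu_b).\tag{8}
$$

The maximum of the exact profile therefore tends to $x=0$ if $\lambda<1$ and to $x=1$ if $\lambda>1$. In the model a fixed ratio $T/T_c<1$ corresponds to $\mu_b\propto a^{2/5}$, which lies in this range.

We use three known results on the pure Bose gas. The first is Dyson's bound in the thermodynamic limit (Ref. [17], Theorem 2.2): for small $na^3$,
$$
F_b(n)\le\tfrac12gn^2(1+Can^{1/3}).\tag{9}
$$
The second is the Lieb-Yngvason bound on the ground-state energy of $m$ bosons in a Neumann cube of side $d$ (Ref. [17], Theorem 2.4). If $Y=ma^3/d^3$ is small and $d/a>CY^{-6/17}$, then
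$$
E(m,d)\ge\frac{gm^2}{2d^3}(1-CY^{1/17}).\tag{10}
$$
The third is needed only for (B) and (C). In the thermodynamic limit, uniformly for $c\le n\le M/a$ with any fixed $c>0$,
$$
F_b(n)=F_0(n)+\tfrac12g\left[2n^2-(n-n_0)_+^2\right]+o(an^2).\tag{11}
$$
The lower bound in eqn (11) allows hard cores [12], and the upper bound holds for bounded $v$ [13].

We turn to the proof of (A), writing $\lesssim$ for inequality up to a constant and setting
$$
\bar n=1+n,\qquad\delta=a^{1/10},\qquad L=1/\delta,\qquad\ell=a^{1/6}.
$$
Sides of cubes are adjusted by bounded factors when they must tile a larger cube. We take $V$ so large that $p_F$, $n_F$ and $F_b$ lie within $a^2$ of their limits throughout the stated ranges. These differences are absorbed in the errors below.

We shall also need a rough version of eqn (10), valid for all $m$ and all $d\ge a$:
$$
E(m,d)\gtrsim am(m-1)/d^3.\tag{12}
$$
To obtain it, choose $c_0\le1$ so that $v_a\gtrsim a^{-2}$ between any two points of a cube $D$ of side $c_0a$. On a cube of side $d\ge c_0a$ containing $D$, the Poincaré-Sobolev inequality gives
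$$
ad^{-3}\|\phi\|^2\lesssim\|\nabla\phi\|^2+a^{-2}\int_D|\phi|^2.
$$
Applied to each particle, with $D$ containing another one, this yields $E(m,d)\gtrsim a(m-1)/d^3$. For $m\ge2$ divide the cube into $j^3$ cells, with $j=\lfloor(m/2)^{1/3}\rfloor$. If $d/j\ge c_0a$, summing over cells gives $E\gtrsim aj^3(m-j^3)/d^3$, which is eqn (12). Otherwise use $j'=\lceil d/c_0a\rceil\le j$. Then at least $m^2/4j'^3$ pairs share a cell, and each costs an energy $\gtrsim a^{-2}$.

The first step is to control the fermions by the excess free energy
$$
\sigma=F(n,\nu)-F_b(n)+p_F(\nu).
$$
It satisfies $0\le\sigma\le p_F(\nu)$, because $P_b\le P\le P_b+p_F$. All errors will be expressed through $\mathcal E=a\bar n+\sigma$, and $\sigma$ itself will be estimated at the end.

Take as reference the product of the interacting Bose state of mean density $n$ and the ideal Fermi state, whose one-body density matrix is $\gamma^0$. Since $w\ge0$, the entropy of the Gibbs state relative to this product is at most $V\sigma$. By subadditivity, the entropy $S_b$ of its bosonic marginal obeys
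$$
\langle H_b\rangle-S_b\le V[F_b(n)+\sigma].\tag{13}
$$

Let $\mathbb E$ be the average over the boson configuration $X$, and let $\gamma^X$ be the fermion one-body density matrix conditioned on $X$. For an $X$-dependent Hermitian one-body operator $B$, apply the Gibbs variational principle and the Golden-Thompson inequality to the second quantization of $B$ minus $\ln\det[1+\gamma^0(e^B-1)]$. The exponential of this observable has reference average one, so that
$$
\mathbb E\,{\rm Tr}\,\gamma^XB\le V\sigma+\mathbb E\,{\rm Tr}\,\gamma^0(e^B-1).
$$
We make two choices, each first truncated to finitely many modes. One is $B=(\gamma^X-\gamma^0)/2$, for which $e^B-1\le B+B^2$. The other is $B=k^2/4m_f$ restricted to $|k|>K$, where $K$ is any fixed negative power of $a$. They give
$$
\mathbb E\|\gamma^X-\gamma^0\|_{HS}^2\le4V\sigma,\qquad\frac1V\sum_{|k|>K}\gamma_k\lesssim\frac{\mathcal E}{K^2},\tag{14}
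$$
where $HS$ denotes the Hilbert-Schmidt norm.

The second step concerns the bosons. Let $\Pi(s)$ be the mean number of boson pairs closer than $s$, and let $\hat n$ be the boson density in a cube of side $\ell$. We claim that, for $a\le s\le1$,
$$
\langle H_b\rangle/V\le\tfrac12gn^2+C\bar n^{3/5}\lesssim\bar n,\qquad\Pi(s)\lesssim V\bar ns^3/a,\tag{15}
$$
$$
a\,\mathbb E(\hat n-n)^2\lesssim\delta\bar n+\sigma.\tag{16}
$$
Comparison with an ideal gas gives $S_b\le\tau\langle H_b\rangle+V(\tau n+C\tau^{-3/2})$. With $\tau=\bar n^{-2/5}/2$, eqns (9) and (13) then give the energy bound. The bound on $\Pi$ follows from eqn (12) in cells of side about $2s$, averaged over translations of the grid.

Suppose first that $n\ge a^{-1/4}$. For any fixed $M'$ and $\hat n\le M'/a$, the energy density of a cell of side $\ell$ is at least $g\hat n^2/2-C\delta\hat n$. This is trivial for $\hat n\le\delta/a$ and follows from eqn (10) otherwise. Taking $M'$ large and using eqn (12) for $\hat n>M'/a$, we find in all cases the lower bound
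$$
gn\hat n-\tfrac12gn^2+ca(\hat n-n)^2-C\delta\hat n,\qquad c>0.
$$
Its average, compared with eqn (15), gives eqn (16), since $\bar n^{3/5}\le\delta\bar n$.

For $n<a^{-1/4}$ the thermal energy must be subtracted first. We begin by showing that
$$
F_b(n)\le F_0(n)+C\delta\bar n.\tag{17}
$$
The ideal Bose gas in a Dirichlet cube of side $L$, at $\alpha\le0$, has $\ln Z\ge L^3p_B(\alpha)-CL^2$. By Markov's inequality, at least half of $Z$ comes from levels whose particle number $m$ and energy $E$ are at most $CL^3$. In any superposition of such levels with given $m$, each coordinate contains only modes of energy below $CL^3$. The probability that some pair lies within twice the range of $v_a$ is thus $\lesssim m^2a^3L^{9/2}\lesssim a^3L^{21/2}$.

Multiply the wave function by a cutoff in the smallest pair distance, of slope $\lesssim1/a$, which removes the interaction. This raises the energy by at most $C\sqrt aL^{27/4}\le CL^2$. The min-max principle, and a packing of space with separated cubes, give $P_b(\alpha)\ge p_B(\alpha)-C\delta$ for $\alpha\le0$. By convexity and eqn (9) at density $a^{-1/2}$, the chemical potential of the pure gas at density $n$ is at most $C\sqrt a$. As $P_b$ is increasing, eqn (17) follows.

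Now divide the box into Neumann cubes of side $L$, and call a cube crowded if it holds $m>L^4$ bosons. Let $H_{cr}$ be the energy in crowded cubes. Then $H_b\ge H_{cr}/2+H'$, where $H'$ is the Neumann kinetic energy, halved in crowded cubes. The canonical partition function of a cube is at least one before halving, because of the constant mode. After halving it is at most $e^{CL^3}\le e^{C\delta m}$.

The one-body Neumann partition function at inverse temperature $j=1,2,\dots$ is at most
$$
\left[L(m_b/2\pi j)^{1/2}+1\right]^3\le L^3(m_b/2\pi j)^{3/2}e^{C\delta j}.
$$
Hence the pressure of $H'$ is at most $p_B(\alpha+C\delta)$ for $\alpha<-C\delta$, and $\langle H'\rangle-S_b\ge V[F_0(n)-C\delta n]$. Together with eqns (13) and (17), this gives $\langle H_{cr}\rangle\lesssim V(\delta\bar n+\sigma)$. Inside crowded cubes eqn (12) bounds $a\hat n^2$ by a multiple of the energy density plus $a\hat n/\ell^3$. Inside the others $a\hat n^2\le aL^4\ell^{-3}\hat n\lesssim\delta\hat n$. This completes the proof of eqn (16).

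The third step introduces the dressed fermions. Let $s_0$ solve $(-\Delta/2m_r+w_a)s_0=0$, with $s_0=1-a_f/r$ beyond the range of $w_a$. It is non-negative, non-decreasing and has slope $\lesssim1/a$. Take a smooth $\chi$ decreasing from 1 at $1/2$ to 0 at 1, with $\chi'^2\lesssim\chi$, and put $u=(1-s_0)\chi(r/\delta)$. Outside the core,
$$
\left(-\frac\Delta{2m_r}+w_a\right)(1-u)=U,\qquad U=\frac{a_f\,\chi''(r/\delta)}{2m_r\delta^2r},\qquad\int U\,d^3r=f.\tag{18}
$$
The function $u$ vanishes for $r>\delta$ and is bounded below by a positive constant within the range of $w_a$. Therefore
$$
u\lesssim\frac a{a+r},\qquad|\nabla u|\lesssim\frac a{(a+r)^2},\qquad q\equiv\frac{|\nabla u|^2}u\lesssim\frac a{(a+r)^3},\tag{19}
$$
and their integrals are $\lesssim a\delta^2$, $a\delta$ and $a|\ln a|$ respectively.

Write $u_i=u(x_i-y)$, and likewise $U_i$ and $q_i$. Let $J(y)=\prod_i(1-u_i)$, and let $J_i$ and $J_{ij}$ be the same product with the indicated factors omitted. All are at most $\exp(2-\sum_lu_l)$. Consequently, in every configuration,
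$$
\sum_iu_iJ_i\lesssim1,\qquad\sum_{i\ne j}u_iu_jJ_{ij}\lesssim1.\tag{20}
$$

With $\psi$ the Fermi field, $\psi^\dagger(\phi)=\int\phi(y)\psi^\dagger(y)\,d^3y$ and $\phi_k=V^{-1/2}e^{ik\cdot y}$, define $c_k^\dagger=\psi^\dagger(J\phi_k)$. Let $\mathcal H=H-\alpha N_b-\nu N_f$ and $e_k=k^2/2m_f+fn-\nu$. Using eqn (18) we find $[\mathcal H,c_k^\dagger]=e_kc_k^\dagger+\mathcal R_k$, where
$$
\mathcal R_k=\psi^\dagger\left(\Big[G_0+G_1-\frac{ik\cdot\nabla_yJ}{m_f}\Big]\phi_k\right)-\frac1{m_b}\sum_i\psi^\dagger(\phi_k\nabla_iJ)\cdot\nabla_i,\tag{21}
$$
$$
G_0=\sum_iU_i-fn,\qquad G_1=(J-1)G_0+\sum_iU_iu_iJ_i-\frac1{2m_f}\sum_{i\ne j}\nabla u_i\cdot\nabla u_j\,J_{ij}.\tag{22}
$$
Here $\nabla_i$ acts on $x_i$. The identity holds between vectors of finite energy, a class which $c_k$ and $c_k^\dagger$ preserve. A hard core produces no surface term, because these vectors vanish on it.

Let $E_l$ and $p_l$ be the eigenvalues and Gibbs weights of $\mathcal H$, and put $A_{ml}=|\langle m|c_k^\dagger|l\rangle|^2$ and $\xi=E_m-E_l-e_k$. Then
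$$
e^{-e_k}\langle c_kc_k^\dagger\rangle-\langle c_k^\dagger c_k\rangle=\sum_{m,l}p_mA_{ml}(e^\xi-1)=e^{-e_k}\sum_{m,l}p_lA_{ml}(1-e^{-\xi}).
$$
Since $1-e^{-\xi}\le\xi\le e^\xi-1$, this quantity lies between $\langle\mathcal R_kc_k\rangle$ and $e^{-e_k}\langle c_k\mathcal R_k\rangle$. The anticommutator of $c_k$ and $c_k^\dagger$ has mean $\mathbb EJ^2$. Dividing by $1+e^{-e_k}$ we obtain the balance inequality
$$
\left|\langle c_k^\dagger c_k\rangle-\frac{\mathbb EJ^2}{e^{e_k}+1}\right|\le|\langle\mathcal R_kc_k\rangle|+|\langle c_k\mathcal R_k\rangle|.\tag{23}
$$
Its error is linear in the remainder, which is why no square root is lost.

The fourth step is to estimate this remainder. We write $\|G\|_p^p=\mathbb E|G(y)|^p$, which by translation invariance does not depend on $y$. Replacing $U$ by its average over a cube of side $\ell$ turns $G_0$ into $U*(\hat n-n)$. It changes $U$ by at most $Ca\ell/\delta^4$ within a ball of radius $2\delta$. From eqn (16),
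$$
\|G_0\|_2^2\lesssim a^2\,\mathbb E(\hat n-n)^2+(an\ell/\delta)^2\lesssim\delta\mathcal E,\qquad\mathbb EG_0=0.\tag{24}
$$

Call a function $G$ small if
$$
\|G\|_1\lesssim\delta\mathcal E,\qquad\|G\|_2^2\lesssim\mathcal E\ln^2a.\tag{25}
$$
Then $1-J$, $\nabla_yJ$ and $G_1$ are small, for the following reasons.

(i) Both $1-J$ and $\sum U_iu_iJ_i$ are bounded by a multiple of $\min(1,\sum u_i)$, whose mean is $\lesssim\delta^2\mathcal E$. With eqn (24) this also covers $(J-1)G_0$.

(ii) We have $|\nabla_yJ|\le\sum|\nabla u_i|$. By the Schwarz inequality and eqn (20), also $|\nabla_yJ|^2\lesssim\sum q_i$.

(iii) The double sum in eqn (22) is bounded by $\sum_{i\ne j}|\nabla u_i||\nabla u_j|$, and its square by $C\sum_{i\ne j}q_iq_j$. After integration over $y$, a pair at distance $s\le2\delta$ contributes at most $Ca^2\delta/(a+s)^2$ and $Ca^2|\ln a|/(a+s)^3$ respectively, and more distant pairs contribute nothing. Summing over dyadic values of $s$ with eqn (15) gives, per unit volume, $Ca\bar n\delta^2$ and $Ca\bar n\ln^2a$.

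Now set
$$
K=a^{-2/225},\qquad K'=a^{-1/25},\qquad\eta=a^{4/225}|\ln a|.
$$
To sum absolute values over $|k|\le K$, introduce arbitrary phases $z_k$ on these modes and put $b(y)=\sum_kz_k\phi_k(y)c_k$. At fixed $X$ this is a fermion annihilation operator, so that $\|b(y)\|\lesssim K^{3/2}$ and $\|\nabla_ib(y)\|\lesssim K^3\sqrt a\le1$. Split $\psi=\psi_<+\psi_>$ at momentum $K'$. Then $\|\psi_<(y)\|\lesssim K'^{3/2}$, while $\langle\psi_>^\dagger(y)\psi_>(y)\rangle\lesssim\mathcal E/K'^2$ by eqn (14). For small $G$ it follows that
$$
\frac1V\Big|\sum_kz_k\langle\psi^\dagger(G\phi_k)c_k\rangle\Big|=\frac1V\Big|\int d^3y\,\langle G\psi^\dagger b\rangle\Big|\lesssim K^{3/2}\Big(K'^{3/2}\|G\|_1+\frac{\sqrt{\mathcal E}}{K'}\|G\|_2\Big)\lesssim\frac{\eta\mathcal E}K.\tag{26}
$$
The opposite ordering adds anticommutators totalling at most $CK^3\|G\|_1\lesssim\eta\mathcal E/K$. The spare factor $1/K$ absorbs the momentum in the term $k\cdot\nabla_yJ$. The same estimate holds with the bare operator $\psi(\phi_k)$ in place of $c_k$. Taking $G=J-1$, we may thus replace $\langle c_k^\dagger c_k\rangle$ by $\gamma_k$ in eqn (23), and also $\mathbb EJ^2$ by one, with a total error $\lesssim V\eta\mathcal E$.

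For the last term of eqn (21), let $\Psi$ be an eigenvector of $\mathcal H$ and put $t_i=\|\nabla_i\Psi\|+\|\Psi\|$, with norms taken in the fermion Fock space at fixed $X$. Brackets will include integration over $X$ and the Gibbs average, so that $\langle\sum t_i^2\rangle\lesssim V\bar n$ by eqn (15). The anticommutators total at most $CVK^3a\delta\bar n$. Apart from them, either ordering is bounded by
$$
CK^{3/2}\Big\langle\sum_i\int d^3y\,|\nabla u_i|\,J_i\,\|\psi(y)\Psi\|\,t_i\Big\rangle.
$$
The part with $\psi_<$ is $\lesssim(KK')^{3/2}a\delta V\bar n$. For the part with $\psi_>$ we write $|\nabla u_i|=\sqrt{q_iu_i}$ and use the Schwarz inequality and eqn (20). This gives $CK^{3/2}(a|\ln a|V\bar n)^{1/2}(V\mathcal E)^{1/2}/K'$. All three contributions are $\lesssim V\eta\mathcal E$.

There remains $G_0$. With $z=\sum_kz_k|\phi_k\rangle\langle\phi_k|$, its contribution is $\mathbb E\,{\rm Tr}\,J\gamma^XG_0z$. We decompose
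$$
J\gamma^X=\gamma^0+(J-1)\gamma^0+J(\gamma^X-\gamma^0).
$$
The first term contributes zero, because $\mathbb EG_0=0$. The other two have mean square Hilbert-Schmidt norm $\lesssim V\mathcal E$, by (i) and eqn (14). Moreover $\mathbb E\|G_0z\|_{HS}^2\lesssim VK^3\delta\mathcal E$. The result is $\lesssim VK^{3/2}\sqrt\delta\,\mathcal E\le V\eta\mathcal E$. In the opposite ordering the anticommutator has mean $\mathbb E(J-1)G_0$, which we have already bounded.

Adding the modes $|k|>K$ by means of eqn (14), we arrive at
$$
\frac1V\sum_k\left|\gamma_k-\frac1{e^{e_k}+1}\right|\lesssim\eta\,(a\bar n+\sigma).\tag{27}
$$
This estimate also controls $\sigma$. At fixed $n$,
$$
\partial_\nu\sigma=n_F(\nu)-\frac1V\sum_k\gamma_k\lesssim a\bar n+\eta\sigma,
$$
and $\sigma\le p_F(\nu)\lesssim a^2$ for $\nu\le2\ln a$. Since $\eta|\ln a|\to0$, Grönwall's inequality gives $\sigma\lesssim a\bar n|\ln a|$ for all $\nu\le M$. As $4/225>1/60$, eqn (27) now implies eqn (5).

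The expression in eqn (6) is $O(a^2)$ for $\nu\le2\ln a$, and its derivative in $\nu$ is bounded by eqn (27). Integration costs one more logarithm. This completes the proof of (A).

We next pass to the trap, first at fixed $a$. For chemical potentials bounded above, the pressure in a Dirichlet cube of side $d\ge1$ is at most $C_a(e^\alpha+e^\nu)$, by eqn (12) and comparison with the ideal gases. Trial states built on separated cubes show that it has a limit $P$ as $d\to\infty$ [18]. They also bound $\ln Z$ from below by a sum over cubes, both in the periodic box and in the trap.

For the opposite bound take functions $\chi_j$ with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\lesssim1/d$, supported in cubes of side $d+2\sqrt d$ on a grid of spacing $d$. The isometry $\phi\mapsto(\chi_j\phi)_j$ localizes the Gibbs state to these cubes [19]. The entropy is subadditive, the interaction energy retained within cubes does not exceed the original one, and the kinetic energy grows by at most $C/d$ per particle. Thus $\ln Z$ is at most a sum over Dirichlet cubes, each taken at its largest local chemical potentials raised by $C/d$.

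We send $V\to\infty$ or $\varepsilon\to0$, and then $d\to\infty$. The periodic pressure tends to $P$, and in the trap $\varepsilon^3\ln Z\to\int P(\alpha(r),\nu(r))\,d^3r$. The same holds after adding continuous compactly supported functions to the trap potentials. Convexity in these perturbations gives, almost everywhere,
$$
\partial_\alpha^-P\le\rho_b\le\partial_\alpha^+P,\qquad\partial_\nu^-P\le\rho_f\le\partial_\nu^+P,\tag{28}
$$
where $\partial^\pm$ are one-sided derivatives.

To prove (B) we show that every $n$ between $\partial_\alpha^-P$ and $\partial_\alpha^+P$ satisfies, uniformly for $\alpha,\nu\le M$,
$$
n=n_*+o(1+n_*),\qquad n_*=n_B(\min\{\alpha,0\})+[\alpha-2gn_0-fn_F(\nu)]_+/g.\tag{29}
$$
Such an $n$ minimizes the convex function $\Phi(n)=F(n,\nu)+p_F(\nu)+p_B(0)-\alpha n$. We evaluate $\Phi$ from eqns (6) and (11), enlarging $M$ as needed. Any sequence of parameters with $a\to0$ has a subsequence of one of three types.

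(i) If $\alpha/a\to\infty$, then $g\alpha^{-2}\Phi(\alpha s/g)\to s^2/2-s$ for each $s>0$. Hence $gn/\alpha\to1$.

(ii) If $[\alpha-fn_F(\nu)]/g$ has a finite limit $t$, then $\Phi/g$ tends to $+\infty$ for $0<n<n_0$ and to $n^2-(n-n_0)^2/2-tn$ for $n\ge n_0$. Hence $n\to n_0+(t-2n_0)_+$.

(iii) If $\alpha/a\to-\infty$ and $\alpha\to\alpha_0\in[-\infty,0]$, then $n\to n_B(\alpha_0)$. For finite $\alpha_0<0$ this follows from $\Phi\to F_0(n)+p_B(0)-\alpha_0n$. The endpoints follow from this, from (ii) and from the monotonicity of $n$ in $\alpha$.

Each case agrees with eqn (29). Wherever $P$ is differentiable, the finite-volume densities converge to its gradient, and eqns (5) and (29) yield
$$
\partial_\nu P=n_F(\nu-fn_*)+o\big(a(1+n_*)\big).\tag{30}
$$
Every subgradient of a finite convex function is a convex combination of limits of nearby gradients [20]. Since $n_*$ is continuous, eqn (30) also holds for $\partial_\nu^\pm P$ at every point.

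Finally, any solution of eqns (2)-(4) has $n_{nc}\le n_0$ and $n_f\le n_F(M)$, so that $gn_c=\alpha_++O(a)$. If $\alpha/a\to\infty$, this shows that $n_c+n_{nc}$ obeys eqn (29). If $\alpha/a$ is bounded above, then $n_c=O(1)$, $n_{nc}=n_B(\min\{\alpha,0\})+o(1)$ and $n_f=n_F(\nu)+o(1)$, and eqn (2) gives the same conclusion. By eqn (4), $n_f$ then obeys eqn (30). Comparison with eqn (28) proves (B).

For (C), suppose that $\alpha\ge\theta\mu_b$ with fixed $\theta>0$. Then $\alpha^2/a\to\infty$, and eqn (9) can replace the upper bound of eqn (11) in case (i), so that a hard core in $v$ is allowed. Letting $\theta\to0$ and using monotonicity gives $gn=\alpha_++o(\mu_b)$ for all $\alpha\le\mu_b$. The argument leading to eqn (30) now gives $\rho_f=n_F(\nu-f\alpha_+/g)+o(\mu_b)$, which is eqn (8).

In summary, the three-fluid model gives the asymptotically exact fermion profile of a large dilute repulsive mixture, including the change of shape at $\lambda=1$. The result has definite limits. The large-cloud limit is taken before the dilute limit, and $T/T_f$ may be small but may not tend to zero. The exponent $1/60$ has not been optimized and is too small to supply error bars for an experiment. For the bosons we determine the total density and do not prove off-diagonal long-range order. The interaction terms in eqn (3) affect that density below the accuracy of eqn (7), and are therefore not tested.

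We note in closing that eqn (6) reduces the thermodynamics of the mixture to that of the pure Bose gas. When $gn$ is comparable with $k_BT$ its error is $O(a^{1/60})$, while the Lee-Huang-Yang term is of order one in our units. The expansions of $F_b$ to that order [21] thus carry over to the mixture, under their hypotheses on $v$, by adding $-p_F(\nu-fn)$.
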